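\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\init}{\mathsf{i}}
\newcommand{\term}{\mathsf{t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Shift}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title{A Short Solution to the Conjugacy Problem in Topological Full Groups of Edge Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We give a short proof that conjugacy is decidable in the topological full groups of edge shifts.
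For irreducible shifts, these groups were studied by Matui \cite{Matui} as generalizations of the Higman--Thompson groups.
Allowing reducible shifts and isolated points leads to the groups $\G(\Gamma|Y)$ of \textit{piecewise-canonical homeomorphisms}, among which are the Houghton groups.
The following result is due to Tarocchi \cite{Tar25}, and we prove it for this whole family.

\begin{theorem}
\label{thm:main}
There is an algorithm that, given a finite graph $\Gamma$, a multiset $Y$ of its vertices and $f,g\in\G(\Gamma|Y)$, decides whether $f$ and $g$ are conjugate in $\G(\Gamma|Y)$.
\end{theorem}

The proof in \cite{Tar25} uses the \textit{strand diagrams} of \cite{BM14,Tar23}.
It translates conjugacy into an equivalence of closed diagrams, proves that their reductions are confluent up to certain moves, and compares the reduced diagrams by means of graph cohomology and commutative semigroups.
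In \cite{Tar26} the same strategy is extended to all symmetric diagram groups over finite presentations, which we do not treat.

Here we work directly with the action on the shift.
A pigeonhole argument covers the shift by finitely many \textit{funnels}, which some power of $f$ contracts to a point, and \textit{towers}, on which $f$ has finite order.
On the funnels only finitely many conjugators need to be tried, and on the towers conjugacy is an equality in a commutative monoid.
No diagrams, normal forms, confluence or cohomology are involved, and isolated points need no separate treatment.
The only result that we quote is the solvability of the word problem for commutative monoids.
It is also quoted in \cite{Tar25}, and for any fixed $\Gamma$ it has a proof of a few lines (Remark~\ref{rmk:Dickson}).
We make no claim about efficiency.

The outline goes back to Higman's solution for the Higman--Thompson groups \cite{Higman}, as corrected by Barker, Duncan and Robertson \cite{BDR}.
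From there we take the splitting into a periodic and a non-periodic part, the funnels (Higman's \textit{characteristic elements}) and the idea of reducing to finitely many candidate conjugators.
The same dynamics is described by revealing pairs in \cite{Brin,Salazar}.
Higman's method rests on quasi-normal forms and on a test for lying in the same orbit, which is where the gap found in \cite{BDR} occurred.
We replace these by Propositions~\ref{prop:local} and~\ref{prop:escape}, the first of which adapts the usual pumping argument for pushdown automata.
The idea of handling the periodic part with a commutative semigroup comes from \cite{Tar25}.

\subsection{Notation and conventions}

Maps are composed from right to left, unlike in \cite{Tar25}.
The \textbf{period} of a periodic point is its least period.

Throughout, $\Gamma$ is a finite directed graph with vertex set $V\Gamma$, and an edge $e$ goes from $\init(e)$ to $\term(e)$.
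We assume that every vertex has an outgoing edge.
This can be arranged by repeatedly deleting the vertices that have none, which changes neither the spaces nor the groups below.

When a finite object with a decidable property is known to exist, it can be found by enumeration.
We then say that it is found \textbf{by search}.


\section{Piecewise-canonical maps}

This section recalls the groups of \cite{Tar25} and explains how to compute in them.

\subsection{Edge shifts and tables}

Let $Y$ be a finite multiset of vertices.
The \textbf{edge shift} $\Shift(\Gamma|Y)$ consists of the infinite paths that begin at an element of $Y$, different copies of a vertex being kept distinct.
We write $\Shift_v$ when $Y$ is a single vertex $v$.
A \textbf{word} is a finite path $p$ that begins at an element of $Y$.
Its \textbf{length} $|p|$ is its number of edges, its \textbf{color} is its last vertex, and its \textbf{cylinder} $C_p$ is the non-empty set of infinite paths with prefix $p$.
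The cylinders are a basis of clopen sets for a compact Hausdorff topology.

\begin{definition}
Let $D$ and $D'$ be clopen subsets of edge shifts on $\Gamma$.
A bijection $\phi\colon D\to D'$ is \textbf{piecewise-canonical} if there are finite partitions $D=\bigsqcup_i C_{p_i}$ and $D'=\bigsqcup_i C_{q_i}$ such that $p_i$ and $q_i$ have the same color and $\phi(p_i\xi)=q_i\xi$ for all $p_i\xi\in C_{p_i}$.
The rows $p_i\mapsto q_i$ form a \textbf{table} for $\phi$.
We write $D\cong D'$ if such a map exists.
The group $\G(\Gamma|Y)$ consists of the piecewise-canonical maps from $\Shift(\Gamma|Y)$ onto itself.
\end{definition}

A word $p$ of color $v$ can be \textbf{split} into the words $pe$ with $\init(e)=v$, and a row $p\mapsto q$ into the rows $pe\mapsto qe$.
By splitting until all words have the same length, we can compare clopen sets and perform Boolean operations on them.
Splitting also shows that compositions, inverses, restrictions to clopen sets and finite disjoint unions of piecewise-canonical maps are piecewise-canonical, with computable tables.

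Equality of maps is decidable too.
Once two tables have the same words on the left, it suffices to note that rows $p\mapsto q$ and $p\mapsto q'$ define the same map if and only if $C_q=C_{q'}$.
Indeed, if $C_q=C_{q'}$ and, say, $q'=qw$ with $w$ non-empty, then $w$ is a closed path and $C_q$ is the single point $qw^\infty$.

\subsection{Charts}

From now on we fix $X=\Shift(\Gamma|Y)$ and $f,g\in\G(\Gamma|Y)$.

\begin{definition}
A \textbf{chart} of color $v$ is a piecewise-canonical map $a$ from $\Shift_v$ onto a clopen subset $C_a$ of $X$.
\end{definition}

We regard a word $p$ of color $v$ as the map $\xi\mapsto p\xi$ defined on $\Shift_v$.
Thus words of $X$ are charts, a row $p\mapsto q$ of $\phi$ says that $\phi p=q$, and a chart $a$ of color $v$ can be composed with a finite path $w$ from $v$ to give the chart $aw$.
Such equations are always equations between maps.
The following is immediate from the definition of a table.

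\begin{remark}
\label{rmk:prefix}
If a piecewise-canonical map $\phi$ is defined at $x$ and $p$ is a long enough prefix of $x$, then $\phi p=q$ for a prefix $q$ of $\phi(x)$.
\end{remark}


\section{Funnels and towers}

In this section we cut $X$ into invariant pieces and reduce Theorem~\ref{thm:main} to a question about each piece.

\subsection{Two kinds of neighborhoods}

\begin{definition}
A \textbf{funnel} of $f$ is a chart $a$ such that
$$f^m a=aw\neq a$$
for some integer $m$ and some closed path $w$.
We write $(a,m,w)$ when we need these data.
The \textbf{center} of the funnel is $a(w^\infty)$, and the points of $C_a$ are said to lie in it.

A \textbf{tower} of $f$ of \textbf{height} $d\geq1$ is a disjoint union $D\sqcup f(D)\sqcup\dots\sqcup f^{d-1}(D)$, where the \textbf{base} $D$ is a clopen set on which $f^d$ is the identity.
\end{definition}

\begin{example}
On the full shift over $\{0,1\}$, let $f$ have the table
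$$00\mapsto000,\qquad 010\mapsto001,\qquad 011\mapsto01,\qquad 10\mapsto11,\qquad 11\mapsto10.$$
Then $(00,1,0)$ and $(01,-1,1)$ are funnels that cover $C_0$, while $C_1$ is a tower of height $2$ with base $C_{10}$.
\end{example}

\begin{proposition}
\label{prop:funnel}
Let $(a,m,w)$ be a funnel of $f$.
Then $f^{km}a=aw^k$ for all $k\geq0$, and the sets $f^{km}(C_a)$ decrease to the center.
The center is the only periodic point of $C_a$, and it is not isolated.
\end{proposition}

\begin{proof}
The formula follows by induction.
Since $aw\neq a$, we have $m\neq0$, the path $w$ is non-empty, and the domain of $a$ has at least two points.
So the sets $f^{km}(C_a)=C_{aw^k}$ form a decreasing neighborhood basis at the center, and each has at least two points.
The center is fixed by $f^m$.
A point of $C_a$ of period $d$ lies in $f^{kdm}(C_a)$ for all $k$, so it is the center.
\end{proof}

\subsection{Covering the shift}

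\begin{proposition}
\label{prop:local}
Every $x\in X$ lies in a funnel or in a tower of $f$.
\end{proposition}

\begin{proof}
\textit{Case 1: $x$ has period $d$.}
Take a prefix $p$ of $x$ so long that the sets $C_p,f(C_p),\dots,f^{d-1}(C_p)$ are disjoint and $f^dp=q$ for a prefix $q$ of $x$.
If $f^dp=p$, then $C_p$ is the base of a tower.
Otherwise, as $q=pw$ or $p=qw$ for a closed path $w$, either $(p,d,w)$ or $(q,-d,w)$ is a funnel.

\textit{Case 2: $x$ is not periodic.}
Fix a table for $f$ whose words have length at most $N$, and let $x_j=f^j(x)$ for $j\geq0$.
Define
$$\ell(0)=0,\qquad \ell(j+1)=\ell(j)+|q|-|p|,$$
where $p\mapsto q$ is the row with $x_j\in C_p$.
If $\ell$ is bounded below, infinitely many $n$ satisfy $\ell(n)\leq\ell(j)$ for all $j\geq n$.
If it is not, infinitely many $n$ satisfy $\ell(n)\leq\ell(j)$ for all $j\leq n$.
There are finitely many words of length $N$, so either way we find $n\neq n'$ such that $x_n$ and $x_{n'}$ have the same prefix $t$ of length $N$, and $\ell(n)\leq\ell(j)$ on the interval $I$ with endpoints $n$ and $n'$.

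For $j\in I$, let $t_j$ be the prefix of $x_j$ of length $N+\ell(j)-\ell(n)\geq N$.
Suppose that $j,j+1\in I$, and let $p\mapsto q$ be the row with $x_j\in C_p$.
Then $t_j=pu$ for some path $u$, and $qu$ is a prefix of $x_{j+1}$ of length $|t_{j+1}|$.
Hence $ft_j=t_{j+1}$.
With $m=n'-n$, it follows that $f^mt=t_{n'}$, and $t_{n'}=tw$ for a closed path $w$.
So the chart $a=f^{-n}t$ satisfies $f^ma=aw$ and $x\in C_a$.
Finally, $f^ma\neq a$ because $x$ is not periodic.
\end{proof}

\begin{proposition}
\label{prop:cover}
One can compute a cover of $X$ by a finite set $\A_f$ of funnels of $f$ and by disjoint towers $T_{f,d}$ of height $d$ and base $D_{f,d}$, empty for all but finitely many $d\geq1$.
Moreover:
\begin{enumerate}
\item $W_f=\bigcup_{a\in\A_f}C_a$ is the closure of the set of non-periodic points, and it contains every funnel of $f$;
\item the periodic points in $W_f$ are the centers of the funnels in $\A_f$;
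\item $T_{f,d}$ is the set of points of period $d$ outside $W_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:local} and compactness, finitely many funnels and towers cover $X$.
Towers are $f$-invariant, so we can make them disjoint by removing from each base the towers listed earlier, and then merge those of equal height.
Thus a cover of the required form exists, and one is found by search.

The closure of the set of non-periodic points contains every funnel, by Proposition~\ref{prop:funnel}.
It misses every tower, since a tower of height $d$ is an open set of points of period $d$.
This gives 1 and 3, and 2 follows from Proposition~\ref{prop:funnel}.
\end{proof}

\subsection{The algorithm}

If $D$ is an $f$-invariant clopen set and $D'$ is a $g$-invariant one, a \textbf{conjugator} $D\to D'$ is a piecewise-canonical map $h\colon D\to D'$ with $hf=gh$ on $D$.
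By parts 1 and 3 of Proposition~\ref{prop:cover}, a conjugator $X\to X$ restricts to conjugators $W_f\to W_g$ and $T_{f,d}\to T_{g,d}$.
Conversely, the union of such conjugators is a conjugator $X\to X$.
So the following procedure decides conjugacy, provided that its steps can be carried out.

\begin{algorithm}
\label{alg:main}
The input is a pair of tables for $f$ and $g$.
\begin{description}
\item[Step 1:] Compute the covers of Proposition~\ref{prop:cover} for $f$ and for $g$.
\item[Step 2:] Decide whether there is a conjugator $W_f\to W_g$.
\item[Step 3:] For each of the finitely many $d$ such that $T_{f,d}$ or $T_{g,d}$ is non-empty, decide whether there is a conjugator $T_{f,d}\to T_{g,d}$.
\end{description}
Declare $f$ and $g$ conjugate exactly when all of these conjugators exist.
\end{algorithm}

Step 1 has been done, and each of the other two is the subject of one of the remaining sections.


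\section{Conjugators between funnels}

A conjugator $h\colon W_f\to W_g$ is determined by the charts $ha$ with $a\in\A_f$, and these are funnels of $g$.
We will confine them to a finite list.

\subsection{There are finitely many orbits of funnels}

Let $\B$ be the finite set of charts $bu'$, where $(b,m,u)\in\A_g$ and $u'$ is a prefix of $u$.

\begin{proposition}
\label{prop:orbits}
Every funnel of $g$ is the image of an element of $\B$ under a power of $g$.
\end{proposition}

\begin{proof}
Let $(c,r,w)$ be a funnel of $g$.
Its center is a periodic point of $W_g$, so $c(w^\infty)=b(u^\infty)$ for some $(b,m,u)\in\A_g$.
Apply Remark~\ref{rmk:prefix} to $b^{-1}c$ at $w^\infty$.
For large $k$ we get $b^{-1}cw^k=u^lu'$, where $l\geq0$ and $u'$ is a prefix of $u$.
Hence $g^{kr}c=cw^k=bu^lu'=g^{lm}bu'$.
\end{proof}

\subsection{Return times are bounded}

\begin{proposition}
\label{prop:escape}
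Given a clopen set $Z\subseteq W_g$ without periodic points of $g$, one can compute $K$ such that $g^n(Z)\cap Z=\emptyset$ whenever $|n|\geq K$.
\end{proposition}

\begin{proof}
Write $W_g=U\cup R$, where $U$ is the union of the sets $C_b$ over the $(b,m,u)\in\A_g$ with $m>0$, and $R$ is the union over those with $m<0$.
Let $M\geq1$ be a common multiple of these $m$.
Then $g^M(U)\subseteq U$ and $g^{-M}(R)\subseteq R$, so the condition
\begin{equation}
\label{eq:miss}
g^n(U)\cap Z=g^{-n}(R)\cap Z=\emptyset
\end{equation}
passes from $n$ to $n+M$.
By Proposition~\ref{prop:funnel}, as $n\to+\infty$ in a residue class modulo $M$, the sets $g^n(U)$ and $g^{-n}(R)$ decrease to finite sets of periodic points.
By compactness, \eqref{eq:miss} holds for all large $n$.
Searching for $M$ consecutive values that satisfy it, we find $k\geq1$ such that it holds for all $n\geq k$.

Let $K=2k$, and suppose that $z$ and $g^n(z)$ lie in $Z$ for some $n\geq K$.
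If $g^k(z)\in U$, then $g^n(z)\in g^{n-k}(U)$.
If $g^k(z)\in R$, then $z\in g^{-k}(R)$.
Both contradict \eqref{eq:miss}.
The case $n\leq-K$ follows by exchanging the two points.
\end{proof}

\subsection{A finite list of candidates}

\begin{proposition}
\label{prop:bound}
One can compute $L$ such that, if there is a conjugator $W_f\to W_g$, then there is one, $h$, with
$$ha\in\{g^nb \mid b\in\B,\ |n|\leq L\}\qquad\text{for all }a\in\A_f.$$
\end{proposition}

\begin{proof}
A \textit{link} is a triple $(a,a',\varepsilon)$ with $a,a'\in\A_f$ and $\varepsilon\in\{0,1\}$ such that $C_a\cap f^{-\varepsilon}(C_{a'})\neq\emptyset$.
The periodic points of $W_f$ are known, finite in number and not isolated.
So for each link we find by search a cylinder $E\subseteq C_a\cap f^{-\varepsilon}(C_{a'})$ without periodic points of $f$.
Let $F$ be the union of the sets $E\cup f(E)$ over all links.
Among the finitely many clopen sets
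$$ba^{-1}(F\cap C_a),\qquad a\in\A_f\text{ and }b\in\B\text{ of the same color},$$
keep those that contain no center of a funnel in $\A_g$, and let $Z$ be their union.
Then $Z\subseteq W_g$ has no periodic points of $g$.
Take $K$ from Proposition~\ref{prop:escape} and put $L=K|\A_f|$.

Let $h\colon W_f\to W_g$ be a conjugator.
By Proposition~\ref{prop:orbits}, for each $a\in\A_f$ we can write $ha=g^{n_a}b_a$ with $b_a\in\B$.
The set
$$g^{-n_a}h(F\cap C_a)=b_aa^{-1}(F\cap C_a)$$
has no periodic points of $g$, because $F$ has none of $f$, so it lies in $Z$.
Given a link $(a,a',\varepsilon)$, pick $x$ in its cylinder $E$.
Then $x\in F\cap C_a$ and $f^\varepsilon(x)\in F\cap C_{a'}$, so $Z$ contains both
$$z=g^{-n_a}h(x)\qquad\text{and}\qquad g^{-n_{a'}}hf^\varepsilon(x)=g^{n_a-n_{a'}+\varepsilon}(z).$$
Therefore $|n_a-n_{a'}+\varepsilon|<K$, and so $|n_a-n_{a'}|\leq K$.

Consider the undirected graph with vertices $\A_f$ whose edges are the links.
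For each connected component, take the union of the sets $C_a$ over its vertices.
These clopen sets partition $W_f$, thanks to the links with $\varepsilon=0$, and each is $f$-invariant, thanks to the links with $\varepsilon=1$.
In each component choose a vertex $a_0$, and replace $h$ by $hf^{-n_{a_0}}=g^{-n_{a_0}}h$ on the corresponding set.
The result is still a conjugator, and its exponents $n_a-n_{a_0}$ have absolute value at most $L$.
\end{proof}

To carry out Step 2, go through the finitely many ways of assigning to each $a\in\A_f$ a chart $c_a=g^nb$ of the same color, with $b\in\B$ and $|n|\leq L$.
For each of them, check on tables whether the maps $c_aa^{-1}$ agree on their overlaps and form a conjugator $W_f\to W_g$.


\section{Conjugators between towers}

It remains to compare towers of the same height, which we do through their bases.

\subsection{From towers to bases}

\begin{proposition}
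\label{prop:bases}
There is a conjugator $T_{f,d}\to T_{g,d}$ if and only if $D_{f,d}\cong D_{g,d}$.
\end{proposition}

\begin{proof}
If $\phi\colon D_{f,d}\to D_{g,d}$ is piecewise-canonical, the map equal to $g^i\phi f^{-i}$ on $f^i(D_{f,d})$, for $0\leq i<d$, is a conjugator.
Conversely, let $h$ be a conjugator.
Both $h(D_{f,d})$ and $D_{g,d}$ meet every $g$-orbit in $T_{g,d}$ exactly once.
So the map equal to $g^{-i}$ on $h(D_{f,d})\cap g^i(D_{g,d})$, for $0\leq i<d$, shows that $h(D_{f,d})\cong D_{g,d}$.
\end{proof}

\subsection{The graph monoid}

The \textbf{graph monoid} $\M(\Gamma)$ of \cite{AMP} is the commutative monoid with generators $V\Gamma$ and relations
$$v=\sum_{\init(e)=v}\term(e),\qquad v\in V\Gamma.$$
For a clopen set $D=\bigsqcup_iC_{p_i}$, let $[D]\in\M(\Gamma)$ be the sum of the colors of the words $p_i$.
This depends only on $D$.
Indeed, splitting a word applies a relation, and for large $N$ every such list of words can be split into the list of all words $p$ of length $N$ with $C_p\subseteq D$.
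The next fact is well known (see \cite{Ara} for an account).

\begin{proposition}
\label{prop:monoid}
For clopen sets $D$ and $D'$, we have $D\cong D'$ if and only if $[D]=[D']$.
\end{proposition}

\begin{proof}
The two words in a row of a table have the same color, so $D\cong D'$ implies $[D]=[D']$.
Conversely, $D\cong\Shift(\Gamma|\lambda)$, where $\lambda$ is the multiset of the colors of the words $p_i$, and likewise $D'\cong\Shift(\Gamma|\lambda')$.
If $[D]=[D']$, then $\lambda$ and $\lambda'$ are joined by finitely many applications of the relations.
Each application amounts to splitting a word of length $0$, so it preserves the edge shift up to $\cong$.
\end{proof}

The word problem for commutative monoids is uniformly solvable: an algorithm takes a finite presentation of a commutative monoid and two sums of generators, and decides whether they are equal (see \cite{MayrMeyer}).
By Propositions~\ref{prop:bases} and~\ref{prop:monoid}, Step 3 of Algorithm~\ref{alg:main} consists of testing the equalities $[D_{f,d}]=[D_{g,d}]$ in $\M(\Gamma)$.
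This proves Theorem~\ref{thm:main}.
When $f$ and $g$ are conjugate, a conjugator can then be found by search.

\begin{remark}
\label{rmk:Dickson}
For a fixed $\Gamma$, the word problem of $\M(\Gamma)$ is solved by the following standard argument.
View $\M(\Gamma)$ as a quotient of $\mathbb{N}^{V\Gamma}$, and well-order $\mathbb{N}^{V\Gamma}$ lexicographically.
The set of vectors that are not least in their class is closed under adding any vector.
By Dickson's lemma (every subset of $\mathbb{N}^k$ has finitely many componentwise minimal elements), this set is a finite union $\bigcup_i(\alpha_i+\mathbb{N}^{V\Gamma})$.
Fix a vector $\beta_i<\alpha_i$ in the class of each $\alpha_i$.
Replacing $\alpha_i+\gamma$ by $\beta_i+\gamma$ for as long as possible takes any vector to the least one in its class.
\end{remark}


\end{document}
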